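# Flux to a Spherical Trap for Arbitrary Jumps, the Gaps of a Random Walk, and a Sparre Andersen Theorem for the Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flux of particles making discrete isotropic jumps into a spherical trap is known exactly when no jump exceeds the diameter of the trap. We remove this restriction. For every isotropic jump law and every radius $R$, we express the three-dimensional flux at all times through the gaps left by a one-dimensional walk. For jumps of finite variance the steady flux is $4\pi D\int_0^R dr/N(r)$, where $N(r)-1$ is the limiting mean number of gaps longer than $2r$. The known flux $4\pi D(R-c)$ and the known universal surface density become sharp bounds, attained only when the trap cannot be jumped over. We also prove that the expected-maximum constant $c$ is the extrapolation length for Lévy flights in every dimension $d\ge3$. The exact results follow from a distribution-free identity between dimensions $d$ and $d+2$, which extends the Sparre Andersen theorem from a plane to a sphere of any radius.

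## I. INTRODUCTION

The capture of randomly moving particles by a sphere is the basic model of a diffusion-limited reaction [1]. When the particles move by discrete jumps, Ziff [2] observed numerically that the sphere behaves as if its radius were reduced by a fixed length. Majumdar, Comtet and Ziff [3] identified this length with a constant appearing in the expected maximum of a one-dimensional walk [4,5]. They mapped both problems to one Wiener-Hopf equation on a half-line. The mapping fails as soon as a particle can jump across the trap, which excludes Gaussian jumps, Lévy flights and small traps. We show here that an exact correspondence with one dimension survives in all these cases, if the maximum is replaced by a finer observable.

Throughout, the jumps are independent copies of a rotation-invariant vector $\xi$ in three or more dimensions, with ${\rm Prob}(\xi=0)=0$. No density or moment is assumed unless stated. The *walk in dimension $d$*, written $S_n$ with $S_0=0$, consists of the first $d$ coordinates. The first coordinate $X$ of $\xi$ has a symmetric density with Fourier transform $\hat f(k)$. When the variance is finite we put $D=E[X^2]/2$.

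**Problem I: The gaps of a walk on a line.** The points $S_0,\dots,S_n$ of the one-dimensional walk leave $n$ gaps $g_1,\dots,g_n$ between neighbors. Cover each point by an interval of radius $R$. Let $L_n(R)$ be the mean covered length and $N_n(R)$ the mean number of connected pieces. Thus $N_n(R)-1$ is the mean number of gaps longer than $2R$.

If no jump exceeds $2R$, then $N_n=1$ and $L_n=2R+2E[M_n]$, where $M_n=\max(S_0,\dots,S_n)$. The constant term in the large-$n$ expansion of $E[M_n]$ is $-c$, where [5]

$$c=-\frac1\pi\int_0^\infty\frac{dk}{k^2}\,\ln\frac{1-\hat f(k)}{(bk)^\alpha}.\tag{1}$$

Here $1-\hat f(k)\sim(bk)^\alpha$ for small $k$. Finite variance corresponds to $\alpha=2$ and $b^2=D$.

**Problem II: The flux to a sphere.** Particles start at unit density outside a ball $B_R$ in dimension $d$, and are absorbed when they land in it. Let $\Phi_d(n,R)$ be the mean number absorbed at step $n$, with the convention $\Phi_d(0,R)=|B_R|$. Let $p_d(n,R)$ be the probability that a particle starting on the surface survives $n$ steps. This is also the density at the surface at time $n$. The limits as $n\to\infty$ are written $\Phi_d(R)$ and $a_d(R)$.

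The known solution is

$$\Phi_3(R)=4\pi D(R-c),\qquad a_3(R)=\frac{\sqrt D}{R}\qquad\text{if }|\xi|\le2R.\tag{2}$$

It was obtained for jumps of fixed length in Ref. [3], and for general bounded jumps in Refs. [6,7]. Reference [7] stresses the need for the bound and offers Eq. (2) only as an approximation for exponential and Gaussian jumps. The discrete flux of Lévy flights has been treated in one dimension [8].

We obtain three results. A bar denotes an average over an independent time $T$ with ${\rm Prob}(T=n)=(1-s)s^n$, where $0<s<1$. For example, $\bar L(R,s)=E[L_T(R)]$.

**Result A: Exact flux for arbitrary jumps.** For every jump law and every $R>0$,

$$\sum_{n\ge0}s^n\,\Phi_3(n,R)=\pi\int_0^R\frac{\bar L(r,s)^2}{\bar N(r,s)}\,dr .\tag{3}$$

If the variance is finite, then $N(R)=\lim_nN_n(R)$ exists, and

$$\Phi_3(R)=4\pi D\int_0^R\frac{dr}{N(r)},\qquad a_3(R)=\frac1R\sqrt{\frac{D}{N(R)}}.\tag{4}$$

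If the third moment is also finite, then

$$\Phi_3(R)\ge4\pi D(R-c),\qquad a_3(R)\le\frac{\sqrt D}{R}.\tag{5}$$

Each inequality is an equality if and only if $|\xi|\le2R$ almost surely.

**Result B: Extrapolation length of Lévy flights.** Let $d\ge3$ and $0<\alpha\le2$. Suppose that, as $k\to0$,

$$1-\hat f(k)=(bk)^\alpha\,[1+O(\eta(k))],\qquad\eta\text{ nondecreasing},\qquad\int_0^1\frac{\eta(k)}{k^2}\,dk<\infty.\tag{6}$$

Then, as $R\to\infty$, with $c$ given by Eq. (1),

$$\Phi_d(R)=A\,b^\alpha\,[R-c+o(1)]^{d-\alpha},\qquad A=\frac{2^\alpha\pi^{d/2}\,\Gamma(d/2)}{\Gamma(\frac{d-\alpha}2)\,\Gamma(\frac{d-\alpha}2+1)}.\tag{7}$$

Condition (6) makes the integral (1) converge. It holds for the stable flights $\hat f=e^{-(bk)^\alpha}$ with $\alpha>1$. It also holds for every walk with a finite third moment, on taking $\eta(k)=E[X^2\min(1,k^2X^2)]$. For $\alpha=2$, a boundary shift of this kind is familiar from corrected diffusion approximations [9,10]. The case $\alpha<2$ addresses the infinite-variance question raised at the end of Ref. [3].

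**Result C: A Sparre Andersen theorem for the sphere.** Let $\xi$ have at least $d+2$ coordinates. Then, for every jump law, every $R$ and every $n$,

$$\sum_{k=0}^np_d(k,R)\,p_{d+2}(n-k,R)=\frac1{|B_R|}\sum_{k=0}^n\Phi_d(k,R).\tag{8}$$

The right side tends to $1$ as $R\to\infty$, which gives the classical theorem [11]. We in fact prove an identity for the whole distribution of the number of visits to the ball, Eq. (35).

## II. GAPS OF A RANDOM WALKER AS A SURVIVAL PROBLEM

The point $S_k$ is the rightmost point of its piece exactly when no other point lies in $(S_k,S_k+2R]$. Seen from $S_k$, the future and the reversed past are independent copies of the walk. Each starts at an end of this interval and must avoid it. Hence

$$N_n(R)=\sum_{k=0}^np_1(k,R)\,p_1(n-k,R).\tag{9}$$

The covered length is $2R+\sum_i\min(g_i,2R)$, and the gaps add up to the span of the walk. Therefore

$$L_n(R)=2\int_0^RN_n(r)\,dr=2R+2E[M_n]-E\sum_i(g_i-2R)_+,\tag{10}$$

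where the last form assumes $E|X|<\infty$.

In any dimension, let $a_d(R,s)=(1-s)\sum_ns^np_d(n,R)$ be the probability of surviving to time $T$ from the surface. Equation (9) becomes

$$a_1(R,s)^2=(1-s)\,\bar N(R,s).\tag{11}$$

## III. FLUX TO A TRAP AS A SURVIVAL PROBLEM

A walk started away from the origin almost surely never lands on a prescribed sphere centered at the origin. For $d=1$ this holds because $X$ has a density, and for $d\ge2$ it follows from isotropy. We may therefore ignore ties.

The total capture up to time $n$ is

$$V_d(n,R)=\sum_{k=0}^n\Phi_d(k,R)=\int dx\;{\rm Prob}\Big(\min_{0\le j\le n}|x+S_j|\le R\Big).$$

As in the Brownian case [12], this is the mean volume of the union of balls centered on the walk. In particular $V_1(n,R)=L_n(R)$. We decompose it in two ways.

Let $e_n(y)$ be the probability that a walk from $y$ avoids $B_R$ at steps $1,\dots,n$. Splitting at the last visit to the ball, and using the translation invariance of $dx$, gives

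$$\Phi_d(n,R)=\int_{B_R}e_n(y)\,dy.\tag{12}$$

Alternatively, split at the time $k$ and position $y$ of closest approach to the origin. Both halves of the path must avoid the ball of radius $|y|$, so

$$V_d(n,R)=\int_{B_R}\sum_{k=0}^np_d(k,|y|)\,p_d(n-k,|y|)\,dy.$$

Taking generating functions, we get

$$C_d(R,s)\equiv(1-s)\sum_ns^n\Phi_d(n,R)=\int_{B_R}a_d(|y|,s)^2\,dy.\tag{13}$$

In one dimension $C_1=(1-s)\bar L$. Letting $s\to1$ in Eq. (13) gives

$$\Phi_d(R)=\int_{B_R}a_d(|y|)^2\,dy.\tag{14}$$

Both $a_d(R,s)$ and $a_d(R)$ are nonincreasing in $R$, because a ball tangent at the starting point grows with its radius.

## IV. THE INTEGRAL EQUATION ON A BALL

Fix $0\le t\le1$, and write $B=B_R$. Let $\nu_n$ count the visits to $B$ at steps $1,\dots,n$. Define the radial function $v_d(x)=E_x[t^{\nu_T}]$ on all of $\mathbb R^d$. By telescoping,

$$1-t^{\nu_T}=(1-t)\sum_{n=1}^T\mathbf 1_B(x+S_n)\,t^{\nu_T-\nu_n}.$$

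Since $T$ has no memory, averaging gives

$$v_d+(1-t)\,\kappa_d*(\mathbf 1_Bv_d)=1,\tag{15}$$

where $\kappa_d$ is the sum over $n\ge1$ of $s^n$ times the law of $S_n$. At $t=0$, the surface value of $v_d$ is $a_d(R,s)$. By Eq. (12), its integral over $B$ is then $C_d(R,s)$.

### A. Explicit solution for exponential jumps

We first work out an example. The three-dimensional jump density $e^{-r}/(4\pi r)$ has $\hat f=1/(1+k^2)$ and $D=c=1$. Put $t=0$ and $\epsilon=\sqrt{1-s}$. The Fourier transform of $\kappa_d$ is $s/(k^2+\epsilon^2)$. Equation (15) therefore gives $\nabla^2v=v-\epsilon^2$ inside the ball and $\nabla^2v=\epsilon^2(v-1)$ outside.

Matching $v$ and its derivative at the surface, we find inside the ball

$$v_1(x)=\epsilon^2+\frac{\epsilon(1-\epsilon^2)\cosh x}{\sinh R+\epsilon\cosh R},\qquad v_3(r)=\epsilon^2+\frac{(1-\epsilon^2)(1+\epsilon R)}{\cosh R+\epsilon\sinh R}\,\frac{\sinh r}{r}.$$

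Direct multiplication shows that $v_1(R)v_3(R)$ equals the average of $v_1$ over $[-R,R]$. As $s\to1$, Eqs. (11) and (12) give

$$\bar N\to\coth^2R,\qquad a_3(R)=\frac{\tanh R}{R},\qquad\Phi_3(R)=4\pi(R-\tanh R).$$

These agree with Eq. (4), and they approach Eq. (2) only for large $R$. We now show that the product rule just observed is general.

## V. GENERAL SOLUTION

### A. The relation between dimensions $d$ and $d+2$

We claim that for every jump law and all $R$, $s$ and $t$,

$$v_d(R)\,v_{d+2}(R)=\frac1{|B|}\int_Bv_d(x)\,dx,\tag{16}$$

where $B$ is the $d$-dimensional ball.

The first step below is Bochner's relation for radial functions [13]. Passing from $d$ to $d+2$ multiplies the radial spectral weight by $k^2$. The argument is therefore akin to the transformation rules in Krein's theory of strings [14], although we use nothing from that theory.

Suppose first that the jump in $\mathbb R^{d+2}$ has a smooth density with compact support. The kernels in Eq. (15) are then smooth, with bounded integrable derivatives, so $v_d$ and $v_{d+2}$ are smooth.

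**1. Lowering the dimension.** Let $\Pi$ integrate out the last two coordinates. For a radial function $g$ on $\mathbb R^{d+2}$ and $x\in\mathbb R^d$,

$$\Pi g(x)=2\pi\int_{|x|}^\infty g(\rho)\,\rho\,d\rho,\qquad\nabla\Pi g(x)=-2\pi\,x\,g(|x|).$$

Since $\kappa_d=\Pi\kappa_{d+2}$, we have $\Pi(\kappa_{d+2}*g)=\kappa_d*\Pi g$. Taking the gradient gives

$$x\,(\kappa_{d+2}*g)=\kappa_d*(x\,g).$$

Apply this with $g$ equal to $v_{d+2}$ inside the ball and zero outside, and use Eq. (15) in dimension $d+2$. The vector field $w(x)=x\,v_{d+2}(|x|)$ on $\mathbb R^d$ then satisfies

$$w+(1-t)\,\kappa_d*(\mathbf 1_Bw)=x.\tag{17}$$

**2. Differentiating.** The gradient of Eq. (15) in dimension $d$ is

$$\nabla v_d+(1-t)\,\kappa_d*(\mathbf 1_B\nabla v_d)=(1-t)\,v_d(R)\int_{\partial B}\kappa_d(x-y)\,\frac yR\,dS(y).\tag{18}$$

The surface term comes from the jump of $\mathbf 1_Bv_d$. For $d=1$ it is a sum over the two endpoints.

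**3. Pairing the two equations.** Take the scalar product of Eq. (18) with $w$ and integrate over $B$. The kernel is symmetric, so Eq. (17) can be used on both sides:

$$\int_Bx\cdot\nabla v_d\,dx=v_d(R)\int_{\partial B}\frac yR\cdot[y-w(y)]\,dS=R\,|\partial B|\,v_d(R)\,[1-v_{d+2}(R)].$$

By the divergence theorem, the left side equals $R|\partial B|v_d(R)-d\int_Bv_d$. Since $R|\partial B|=d|B|$, Eq. (16) follows.

**4. Removing the smoothness.** Expand Eq. (16) in powers of $s$. Each coefficient involves expectations of bounded functions of finitely many jumps. These functions are discontinuous only where the walk lands on the sphere, and this event has probability zero for every admissible law. Every isotropic law is a weak limit of smooth, compactly supported isotropic laws. Hence each coefficient identity passes to the limit, and Eq. (16) holds in general.

At $t=0$, Eq. (16) reads

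$$C_d(R,s)=|B_R|\,a_d(R,s)\,a_{d+2}(R,s).\tag{19}$$

Together with Eq. (13), this determines $a_{d+2}$ from $a_d$ by one integration.

### B. General solution in three dimensions

Set $d=1$ in Eq. (19), and use Eq. (11) and $C_1=(1-s)\bar L$. This gives

$$a_3(R,s)=\frac{\sqrt{1-s}\;\bar L(R,s)}{2R\sqrt{\bar N(R,s)}}.\tag{20}$$

Substitution in Eq. (13) proves Eq. (3).

If $|\xi|\le2R$, then $\bar N=1$ and $\bar L=2R+2E[M_T]$. Equation (20) then reduces to the generating function for the surface density found in Ref. [3].

### C. Analysis of the results

We now assume a finite variance.

**Steady state.** We first check that $a_3(R)>0$. The three-dimensional walk is transient, so it has a last visit to any ball in which it starts. By Eq. (12), this implies $\Phi_3(r)>0$ for every $r$. Equation (14) then shows that $a_3(r)>0$ for arbitrarily small $r$. By Eq. (19), $Ra_3=C_1/(2a_1)$ is nondecreasing in $R$, and this property survives the limit $s\to1$. So $a_3(R)>0$ for every $R$.

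Kac's formula $E[M_n]=\sum_{j=1}^nE[(S_j)_+]/j$ and the central limit theorem give

$$\sqrt{1-s}\;E[M_T]\to\sqrt D.$$

By Eq. (10), $\bar L\le2R+2E[M_T]$. Since $a_3(R,s)\ge a_3(R)>0$, Eq. (20) shows that $\bar N(R,s)$ stays bounded as $s\to1$.

Next we show that the excess length $\Delta(R,s)=E\sum_i(g_i-2R)_+$, taken at time $T$, is negligible. Let $R'>R$. The difference

$$\Delta(R,s)-\Delta(R',s)=2\int_R^{R'}[\bar N(r,s)-1]\,dr$$

stays bounded as $s\to1$. Every gap is spanned by some jump, and the gaps assigned to one jump are disjoint. So the sum of the squares of the gaps exceeding $2R'$ is at most the corresponding sum for the jumps. The Cauchy-Schwarz inequality, together with $\bar N(R',s)\le\bar N(R,s)$, gives

$$(1-s)\,\Delta(R',s)^2\le\bar N(R,s)\;E[X^2;\,|X|>2R'].$$

Letting first $s\to1$ and then $R'\to\infty$, we find $\sqrt{1-s}\,\Delta(R,s)\to0$.

It follows that $(1-s)\bar L^2\to4D$. Equation (20) now gives

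$$\bar N(R,s)\to N(R)\equiv\frac{D}{R^2a_3(R)^2}.\tag{21}$$

The sequence $p_1(n,R)$ is monotone. Equation (11) and the Tauberian theorem [15] therefore give $p_1(n,R)\sim\sqrt{N(R)/(\pi n)}$. Inserting this in Eq. (9) yields $N_n(R)\to N(R)$. Equations (21) and (14) then prove Eq. (4). Since $N$ is nonincreasing, the flux is a convex function of $R$.

**A series for $N(R)$.** The function $N$ can be built from half-line quantities. The following expansion in leaps is close to one used by Vysotsky [16], who found the one-dimensional survival asymptotics outside a bounded set.

Let $H$ be the first positive position of the one-dimensional walk. With $H_1,H_2,\dots$ independent copies of $H$, put

$$U(y)=\sum_{j\ge0}{\rm Prob}(H_1+\dots+H_j\le y),\qquad U(0)=1.$$

Split the walk at its last record before time $T$, and use the Sparre Andersen value ${\rm Prob}(M_T=0)=\sqrt{1-s}$. This shows that ${\rm Prob}(M_T\le y)/\sqrt{1-s}$ increases to $U(y)$ as $s\to1$.

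Now start the walker at an end of the absorbing interval. Let $\mathcal E_j$ be the event that it makes at least $j$ leaps across the interval before being absorbed. Let $Z_j$ be its distance from the interval just after the $j$th leap, with $Z_0=0$. On $\mathcal E_{j+1}$, the length $Z_{j+1}+2R$ is the overshoot of the level $Z_j$ by a fresh sum of copies of $H$.

Decompose $a_1(R,s)/\sqrt{1-s}$ according to the number of leaps made by time $T$. Monotone convergence gives

$$\sqrt{N(R)}=\sum_{j\ge0}E[U(Z_j);\,\mathcal E_j]=1+E[U(H-2R);\,H>2R]+\cdots.\tag{22}$$

The series converges by Eq. (21). In particular,

$$\sqrt{N(R)}\ge1+{\rm Prob}(X>2R).$$

Hence $N(R)=1$ exactly when $|X|\le2R$ almost surely. By isotropy, this is the same as $|\xi|\le2R$ almost surely.

**Sharp bounds.** Suppose the third moment is finite. Result B, which is proved in the next section without using these bounds, gives $\Phi_3(R)=4\pi D[R-c+o(1)]$. Comparison with Eq. (4) yields a new expression for the constant,

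$$c=\int_0^\infty\Big[1-\frac1{N(r)}\Big]dr.\tag{23}$$

It also yields the exact correction to Eq. (2),

$$\Phi_3(R)=4\pi D\Big\{R-c+\int_R^\infty\Big[1-\frac1{N(r)}\Big]dr\Big\}.\tag{24}$$

Equations (4), (22) and (24) prove the bounds (5) and their equality cases. This completes Result A.

## VI. EXTRAPOLATION LENGTH FOR LÉVY FLIGHTS

We now assume Eq. (6), fix $d\ge3$, and drop the index $d$. The method is to find the response of the flux to a small change of the jump law, and then to compare the walk with a rescaled copy of itself.

Write $\psi=1-\hat f$. This function is continuous, is positive for $k>0$, and tends to $1$ at infinity. Let $e=\lim_ne_n$ be the escape probability, and put $\mu=\mathbf 1_Be$.

### A. Variational principle and leading behavior

Let $G$ be the Green's operator of the walk, including time zero. Splitting at the last visit shows that $G\mu(y)$ is the probability of ever being in $B$. Thus $G\mu=1$ in $B$ and $G\mu=1-e$ outside. Also $\int\mu=\Phi(R)$, by Eq. (12).

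For a square-integrable probability density $h$ on $B$, Parseval's formula gives

$$\langle h,Gh\rangle=\int\frac{|\hat h(\mathbf k)|^2}{\psi(k)}\,\frac{d\mathbf k}{(2\pi)^d},\qquad k=|\mathbf k|.$$

To justify this, insert $s<1$ and use $1/(1-s\hat f)\le2/\psi$ for $s\ge1/2$. Since $\langle h,G\mu\rangle=1$, the Cauchy-Schwarz inequality gives

$$\frac1{\Phi(R)}=\min_h\int\frac{|\hat h|^2}{\psi}\,\frac{d\mathbf k}{(2\pi)^d},\tag{25}$$

with the minimum attained at $h=\mu/\Phi$.

Rescale $B$ to the unit ball. Then $R^{d-\alpha}/\Phi(R)$ is the same minimum with $\psi(k)$ replaced by $R^\alpha\psi(k/R)$. This function tends to $(bk)^\alpha$, and its reciprocal is at most a constant times $1+k^{-\alpha}$ for $R\ge1$.

The limiting minimum is $1/(Ab^\alpha)$, since $A$ is the Riesz capacity of the unit ball [17]. It is approached by smooth trial densities, so dominated convergence gives $\limsup R^{d-\alpha}/\Phi\le1/(Ab^\alpha)$. For the opposite inequality, take a weakly convergent subsequence of the rescaled minimizers and apply Fatou's lemma. Hence $\Phi(R)\sim Ab^\alpha R^{d-\alpha}$.

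Because $a$ is monotone, Eq. (14) allows this relation to be differentiated:

$$|\partial B_R|\,a(R)^2\sim(d-\alpha)\frac{\Phi(R)}R,\qquad a(R)\sim\frac{\Gamma(d/2)}{\Gamma(\frac{d-\alpha}2)}\Big(\frac{2b}R\Big)^{\alpha/2}.\tag{26}$$

The second formula is the counterpart for Lévy flights of the universal surface density of Ref. [3].

### B. The boundary layer

We show that as $R\to\infty$, uniformly for $y\ge0$ in bounded sets,

$$\frac{e(R+y)}{a(R)}\to U(y),\qquad\frac{e(R-y)}{a(R)}\to{\rm Prob}(H>y).\tag{27}$$

The definitions of $H$ and $U$ require no moments.

Start at radius $r$. Call step $n\ge1$ a record if the radius at step $n$ is smaller than at each of the steps $1,\dots,n-1$. Let $\gamma_r(d\rho)$ be the mean number of records with radius in $d\rho$.

By transience there is a last record. The Markov property shows that its radius has the law $a(\rho)\gamma_r(d\rho)$. This radius exceeds $R$ with probability $e(r)$, and it exceeds $r$ with probability $a(r)$. Hence

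$$e(r)=a(r)+\int_R^ra(\rho)\,\gamma_r(d\rho),\tag{28}$$

where the integral is oriented. By Eq. (26), $a(\rho)/a(R)\to1$ uniformly for bounded $\rho-R$. It remains to find the limit of $\gamma_r$.

As $r\to\infty$, the radius minus $r$ converges at each step to the one-dimensional walk. That walk eventually falls below any given level. So the number of records in a fixed window around $r$ converges almost surely to its one-dimensional counterpart.

The means converge as well. There are $n_0$ and $\delta>0$ such that, for all large $r$, a walk starting anywhere in the window is below it after $n_0$ steps with probability at least $\delta$. No later record can then fall in the window. The number of records therefore has a geometric tail, uniformly in $r$.

For the one-dimensional walk, the records in $(-y,0]$ are the descending ladder points. Their mean number is $U(y)-1$. Reversing the order of the jumps shows that the mean number in $(0,y]$ is

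$$\sum_{n\ge1}{\rm Prob}(S_1<0,\dots,S_{n-1}<0,\;0<S_n\le y)={\rm Prob}(H\le y).$$

Both limits are continuous and monotone in $y$, so the convergence is locally uniform. Equation (28) now gives Eq. (27).

### C. Response to a change of the jump law

Let $\omega_R$ be the distribution of $k=|\mathbf k|$ under the probability measure $|\hat\mu|^2d\mathbf k/[(2\pi)^d\psi\,\Phi]$. We show that

$$R\int F(k)\,\omega_R(dk)\to\frac{d-\alpha}\pi\int_0^\infty F(k)\,\frac{dk}{k^2}\tag{29}$$

for every bounded continuous $F$ that is $O(\eta)$ at the origin.

For a displacement $x$, consider

$$J(x)=\int(1-\cos\mathbf k\cdot x)\,\frac{|\hat\mu|^2}{\psi}\frac{d\mathbf k}{(2\pi)^d}=\int_{|y|\le R<|y+x|}e(y)\,e(y+x)\,dy.$$

The second form follows from the values of $G\mu$ given above.

Write $y=(R-u)\theta$, with $\theta$ a unit vector. For fixed $x$, only $0\le u\le|x|$ contributes, and $|y+x|-R\to\theta\cdot x-u$. A Laplace transform verifies the renewal identity

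$$\int_0^\ell{\rm Prob}(H>u)\,U(\ell-u)\,du=\ell.$$

Equations (26) and (27) therefore give

$$\frac{R\,J(x)}{\Phi(R)}\to(d-\alpha)\,\langle(\theta\cdot x)_+\rangle_\theta,\tag{30}$$

where the average is over the unit sphere.

We also need a bound valid for all $x$. The average of $\mu$ and its translate by $x$ is supported in a ball of radius $R+|x|/2$. It has mass $\Phi(R)$ and energy $\Phi(R)-J(x)/2$. By Eq. (25),

$$\Phi(R)-\frac{J(x)}2\ge\frac{\Phi(R)^2}{\Phi(R+|x|/2)}.$$

Equation (14) and the monotonicity of $a$ show that $\Phi(R)/R^d$ is nonincreasing. Hence

$$\frac{R\,J(x)}{\Phi(R)}\le d\,|x|.\tag{31}$$

Now average Eqs. (30) and (31) over a centered Gaussian $x$ with variance $2\lambda$ per coordinate. Then $R\int(1-e^{-\lambda k^2})\,\omega_R(dk)$ tends to $(d-\alpha)\sqrt{\lambda/\pi}$, and it is bounded by a constant times $\sqrt\lambda$.

This integral is $\lambda$ times the Laplace transform of the monotone function $z\mapsto R\,\omega_R(k>\sqrt z)$. The continuity theorem for Laplace transforms [15], and the choice $\lambda=K^{-2}$ in the bound, give

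$$R\,\omega_R(k>K)\to\frac{d-\alpha}{\pi K},\qquad R\,\omega_R(k>K)\le\frac{\rm const}K.\tag{32}$$

The first relation proves Eq. (29) on compact subintervals of $(0,\infty)$. The second controls large $k$. Applied on dyadic intervals, it also bounds the contribution of $k\le\delta$ by a constant times $\int_0^{2\delta}\eta(k)k^{-2}dk$. This tends to zero with $\delta$, so Eq. (29) is proved.

### D. Identification of the constant

For $0\le\tau\le1$, define

$$\psi_\tau(k)=(1-\tau)\,\psi(k)+\tau\,2^\alpha\psi(k/2),$$

and define $\Phi^\tau(R)$ by Eq. (25) with $\psi_\tau$ in place of $\psi$. Each $\psi_\tau$ is a constant multiple of $1-\hat f$ for a mixture of the jumps $\xi$ and $\xi/2$. This mixture satisfies Eq. (6) with the same $\alpha$ and $\eta$. A constant factor does not affect $\omega_R$, so Eq. (29) holds for the corresponding measure $\omega_R^\tau$. A change of scale gives

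$$\Phi^0(R)=\Phi(R),\qquad\Phi^1(R)=2^{\alpha-d}\,\Phi(2R).$$

Use the minimizer for $\tau$ as a trial density for $\tau'$. Since $\ln z\le z-1$,

$$\ln\frac{\Phi^\tau(R)}{\Phi^{\tau'}(R)}\le\int\Big(\frac{\psi_\tau}{\psi_{\tau'}}-1\Big)\,d\omega_R^\tau.\tag{33}$$

The integrand is bounded, continuous and $O(\eta)$ at the origin.

Add these inequalities along $\tau=0,1/m,\dots,1$, multiply by $R$, and apply Eq. (29) at fixed $m$. Then let $m\to\infty$. The sum of the integrands tends to $\ln(\psi_0/\psi_1)$, and it is dominated by a constant times $|\psi_0/\psi_1-1|$. This gives an upper bound on $\limsup R\ln(\Phi^0/\Phi^1)$. Running from $\tau=1$ to $\tau=0$ gives the matching lower bound on the $\liminf$. Therefore

$$R\,\ln\frac{\Phi^1(R)}{\Phi^0(R)}\to\frac{d-\alpha}\pi\int_0^\infty\frac{dk}{k^2}\,\ln\frac{2^\alpha\psi(k/2)}{\psi(k)}=\frac{(d-\alpha)\,c}2.\tag{34}$$

The last equality follows from Eq. (1) and the substitution $k\to2k$.

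Finally, put $\chi(R)=\ln[\Phi(R)/(Ab^\alpha R^{d-\alpha})]$, which tends to zero by Sec. VI A. Equation (34) says that

$$\chi(2R)-\chi(R)=\frac{(d-\alpha)\,c}{2R}+o(1/R).$$

Summing over the radii $R,2R,4R,\dots$ gives $\chi(R)=-(d-\alpha)c/R+o(1/R)$. This is Eq. (7), and Result B is proved.

## VII. SPARRE ANDERSEN THEOREM FOR THE SPHERE

We return to Eq. (16), now with general $t$ and no condition on the tails. Let $\nu^{(d)}_n$ and $\nu^{(d+2)}_n$ count the visits to the ball by two independent walks. They move in dimensions $d$ and $d+2$, and each starts on the surface. Let $\tilde\nu^{(d)}_n$ be the count for a walk started uniformly inside the $d$-dimensional ball.

Divide Eq. (16) by $(1-s)^2$ and compare coefficients of $s^n$:

$$\sum_{k=0}^nE\big[t^{\nu_k^{(d)}}\big]\,E\big[t^{\nu_{n-k}^{(d+2)}}\big]=\sum_{k=0}^nE\big[t^{\tilde\nu_k^{(d)}}\big].$$

Equivalently, if $I$ is uniform on $\{0,\dots,n\}$ and independent of the walks,

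$$\nu^{(d)}_I+\nu^{(d+2)}_{n-I}\ \overset{\rm law}{=}\ \tilde\nu^{(d)}_I.\tag{35}$$

This holds for every isotropic jump law, every radius and every $n$. Setting $t=0$ and using Eq. (12) gives Eq. (8), which proves Result C.

As a check, take jumps of unit length in three dimensions, with $d=n=1$. Elementary geometry gives the following values, and in both rows the first two entries add up to the third.

| | $p_1(1,R)$ | $p_3(1,R)$ | $L_1(R)/2R$ |
|---|---|---|---|
| $R\ge1/2$ | $1/2$ | $1/2+1/(4R)$ | $1+1/(4R)$ |
| $R<1/2$ | $1-R$ | $1$ | $2-R$ |

Two limits of Eq. (35) are of interest.

**Flat limit.** As $R\to\infty$ at fixed $n$, the right side becomes $I$. Each count on the left becomes the number $\nu_n$ of negative positions of a one-dimensional walk. Thus

$$\sum_ns^nE[t^{\nu_n}]=\frac1{\sqrt{(1-s)(1-st)}},$$

which is Sparre Andersen's discrete arcsine law [11]. At $t=0$ it gives the survival probability $\binom{2n}n4^{-n}$.

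**Long times.** If the walk in dimension $d$ is transient, letting $n\to\infty$ gives

$$\nu_\infty^{(d)}+\nu_\infty^{(d+2)}\ \overset{\rm law}{=}\ \tilde\nu_\infty^{(d)}.$$

The shift of dimension recalls the Ciesielski-Taylor identity for Brownian motion [18]. The present identity is a different one, and it needs neither continuous paths nor scale invariance.

## VIII. CONCLUSIONS

The connection found in Ref. [3] between the three-dimensional flux and a one-dimensional walk extends to all isotropic jumps and all radii. In general the relevant one-dimensional quantities are the gaps, which reduce to the expected maximum when the trap cannot be jumped over. For finite variance, the single function $N(R)$ determines the steady flux and the surface density. It also measures exactly how far the earlier formulas fail. The equality between the extrapolation length and the constant $c$ extends to Lévy flights in all dimensions $d\ge3$.

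Some questions remain. The recursion (19) reduces every odd dimension to the line, but it reduces even dimensions only to the plane. For a general jump law, $N(R)$ is given by the series (22) rather than in closed form. We have not estimated the $o(1)$ term in Eq. (7) for Lévy flights. Finally, Eq. (35) has the appearance of a combinatorial statement, and a pathwise proof would be of interest.

## References

[1] M. von Smoluchowski, Phys. Z. **17**: 557 (1916).

[2] R. M. Ziff, Flux to a trap, J. Stat. Phys. **65**: 1217 (1991).

[3] S. N. Majumdar, A. Comtet and R. M. Ziff, Unified solution of the expected maximum of a discrete time random walk and the discrete flux to a spherical trap, J. Stat. Phys. **122**: 833 (2006).

[4] E. G. Coffman, P. Flajolet, L. Flatto and M. Hofri, Probab. Eng. Inform. Sci. **12**: 373 (1998).

[5] A. Comtet and S. N. Majumdar, Precise asymptotics for a random walker's maximum, J. Stat. Mech. P06013 (2005).

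[6] R. M. Ziff, S. N. Majumdar and A. Comtet, General flux to a trap in one and three dimensions, J. Phys.: Condens. Matter **19**: 065102 (2007).

[7] R. M. Ziff, S. N. Majumdar and A. Comtet, Capture of particles undergoing discrete random walks, J. Chem. Phys. **130**: 204104 (2009).

[8] S. N. Majumdar, P. Mounaix and G. Schehr, Smoluchowski flux and lamb-lion problems for random walks and Lévy flights with a constant drift, arXiv:1905.03203.

[9] D. Siegmund, Corrected diffusion approximations in certain random walk problems, Adv. Appl. Probab. **11**: 701 (1979).

[10] E. Gobet and S. Menozzi, Stopped diffusion processes: boundary corrections and overshoot, Stoch. Proc. Appl. **120**: 130 (2010).

[11] E. Sparre Andersen, On the fluctuations of sums of random variables II, Math. Scand. **2**: 195 (1954).

[12] F. Spitzer, Electrostatic capacity, heat flow, and Brownian motion, Z. Wahrsch. Verw. Gebiete **3**: 110 (1964).

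[13] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces* (Princeton, 1971), Chap. IV.

[14] H. Dym and H. P. McKean, *Gaussian Processes, Function Theory, and the Inverse Spectral Problem* (Academic Press, 1976).

[15] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chaps. XII and XIII.

[16] V. Vysotsky, Limit theorems for random walks that avoid bounded sets, with applications to the largest gap problem, arXiv:1312.6491.

[17] N. S. Landkof, *Foundations of Modern Potential Theory* (Springer, 1972), Chap. II.

[18] Z. Ciesielski and S. J. Taylor, Trans. Amer. Math. Soc. **103**: 434 (1962).
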